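\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{\bf A Short Proof of the Area Criterion for Operator Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An operator whose Kohn--Nirenberg symbol is bandlimited to a compact set of area less
than one can be recovered stably from its response to one periodically weighted delta
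train. No input achieves this for an open set of area greater than one. We give a short,
self-contained proof of Pfander's weighted mixed-norm form of this theorem. The
identifier is an explicit repeated chirp. A Lagrange polynomial replaces the theorem on
finite Gabor frames in general linear position, and the maximum principle replaces the
frame and infinite matrix arguments in the converse. The positive half is proved for
all non-quasianalytic weights, and we show that it is false for exponential weights.
\end{abstract}

\section{Introduction}

A square integrable function with spectrum in an interval of length $\Omega$ is
determined, stably, by its values on a grid of mesh $1/\Omega$. Operator sampling asks
the same of an operator $H$ whose Kohn--Nirenberg symbol has spectrum in a set
$M\subseteq\R^2$. The data now consist of one output $Hg$, where $g$ is a weighted train
of impulses. A finer grid no longer makes up for a larger spectrum, and the threshold is
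area one. Write $\mu$ for Lebesgue measure and $OPW(M)$ for the Hilbert--Schmidt
operators on $L^2(\R)$ whose symbols are bandlimited to $M$. For $m\in\N$ put
\begin{equation}\label{eq:chirp}
 g^{(m)}=\sum_{n\in\Z}c_n\,\delta_{n/m},\qquad
 c_n=e^{in^2}\ \text{ for } 0\le n<m^2,\qquad c_{n+m^2}=c_n .
\end{equation}

\begin{theorem}\label{thm:simple}
Let $M\subseteq\R^2$.
\begin{enumerate}
\item If $M$ is compact and $\mu(M)<1$, then for every sufficiently large $m$ there are
$A,B>0$ with
\[
 A\|H\|_{HS}\le\|Hg^{(m)}\|_{L^2}\le B\|H\|_{HS},\qquad H\in OPW(M).
\]
\item If $M$ is open and $\mu(M)>1$, then for every $g\in\Sc'(\R)$ and $\epsilon>0$
there is a nonzero $H\in OPW(M)$ with $\|Hg\|_{L^2}\le\epsilon\|H\|_{HS}$.
\end{enumerate}
\end{theorem}

Apart from the explicit identifier, this is Theorem~1.3 of Pfander \cite{Pfa13}. It is
the Hilbert space case of the main results of that paper, Theorems~4.6 and~4.7, where
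symbols are measured in $L^{p,q}_w$ and outputs in the modulation space $M^{p,q}_w$.
(Numbers refer to the arXiv version.) We prove these general results as
Theorems~\ref{thm:suff} and~\ref{thm:nec} below.

One correction is needed. Theorem~4.6 of \cite{Pfa13} is stated for all moderate tensor
product weights, and in that generality it is false: Proposition~\ref{prop:exp} refutes
it for $w(x,\xi)=e^{-|x|}$. We prove it under a non-quasianalyticity condition, which is
sharp in the sense of Remark~\ref{rem:sharp}. The condition admits all polynomially
moderate weights as well as $e^{\pm|z|^\beta}$, $0<\beta<1$, and needs no tensor
structure. Theorem~4.7 is proved with no added hypothesis, and for all tempered inputs.

The criterion was proposed by Kailath \cite{Kai62} and Bello \cite{Bel69}. Kozek and
Pfander \cite{KP06} proved it for rectangles, and Pfander and Walnut \cite{PW06} for
general sets. The proofs of sufficiency known to us, including the later treatments
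\cite{PW16,WPK15}, reduce the problem to a finite Gabor matrix. They then invoke the
existence of finite Gabor frames in general linear position, due to Lawrence, Pfander
and Walnut \cite{LPW05} in prime dimensions and to Malikiosis \cite{Mal15} in all
dimensions (see \cite{Li26} for recent constructions). The weighted estimates in
\cite{Pfa13} also need Gabor Riesz bases in modulation spaces and a boundedness theorem
for pseudodifferential operators. The proofs of necessity in \cite{Pfa08a,Pfa13} combine
a Riesz basis of operators, the Lyubarskii--Seip--Wallst\'en theorem on Gaussian frames,
and a non-invertibility theorem for slanted bi-infinite matrices \cite{Pfa08b}.

None of these results is used here. Three observations take their place.
\begin{enumerate}
\item With mesh $1/m$ and period $m^2$, the strict inequality $\mu(M)<1$ leaves a fixed
fraction of each period unused, while the delays involve only $O(m)$ steps. Cyclic
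wrap-around can therefore be avoided. The shifts of a chirp then become geometric
progressions, and the finite problem is solved by writing down a polynomial.
\item Each value $\sigma_H(z)$ of the symbol is the pairing of $Hg^{(m)}$ with a test
function concentrated near $z$. This gives a pointwise estimate, which handles all
exponents and weights at once.
\item Finitely many linear conditions make the Bargmann transform of an output vanish to
high order at the origin. The maximum principle then controls the output on a whole
disc.
\end{enumerate}

Several ingredients are borrowed. Periodically weighted trains and their analysis by
Poisson summation come from \cite{PW06}, and smooth partitions of unity appear in the
reconstruction formulas of \cite{KP14}. Windows with quadratic exponents, and Vandermonde
determinants on consecutive rows, occur in \cite{Mal15}. The factorization in
Lemma~\ref{lem:lagrange} is the familiar one that shows the linear independence of
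time--frequency shifts of a Gaussian; compare \cite{HRT96}. Counting degrees of freedom
is Kailath's idea, and its implementation by shifted localized operators is due to
\cite{KP06,PW06,Pfa08a}. Lemma~\ref{lem:local} is a variant of the localization lemmas in
those papers, proved by standard Gabor matrix estimates as in \cite{Gro06}. The Bargmann
transform was applied to a related identification problem in \cite{VAB21}. To our
knowledge, the three observations above have not been used to prove the criterion.

Section~\ref{sec:background} fixes notation and proves the localization estimate.
Section~\ref{sec:main} contains the main theorems and their proofs.
Section~\ref{sec:outlook} notes the limits of the method.

\section{Background}\label{sec:background}

We use $\widehat f(\xi)=\int f(x)e^{-2\pi ix\xi}\,dx$ and the time--frequency shifts
$\pi(t,\nu)f(x)=e^{2\pi i\nu x}f(x-t)$. The pairing $\ip{\cdot}{\cdot}$ is antilinear in
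its second entry, whereas $\eta(F)$ denotes the linear action of a distribution $\eta$ on
a function $F$. We write $\lesssim$ for inequality up to a constant factor and $\asymp$
for two-sided inequality.

\subsection{Modulation spaces and weights}

Let $\varphi(x)=2^{1/4}e^{-\pi x^2}$, and for $f\in\Sc'(\R)$ let
$Vf(z)=\ip{f}{\pi(z)\varphi}$, $z\in\R^2$. We need the following basic facts
\cite[Chapters 1, 3, 11]{Gro01}. The function $Vf$ grows at most polynomially,
$|V(\pi(y)f)(z)|=|Vf(z-y)|$, $|V\varphi(z)|=e^{-\pi|z|^2/2}$, and
\begin{equation}\label{eq:moyal}
 \ip{f}{\psi}=\int_{\R^2}Vf\;\overline{V\psi},\qquad f\in\Sc'(\R),\ \psi\in\Sc(\R).
\end{equation}
If $f=\sum_n b_n\delta_{nT}$ with $b$ bounded, then $Vf$ is clearly bounded.

For $1\le p,q\le\infty$ and a measurable weight $w>0$ on $\R^2$, the norm
$\|F\|_{L^{p,q}_w}$ is obtained by taking the $L^p$ norm of $w(x,\xi)F(x,\xi)$ in $x$ and
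then the $L^q$ norm in $\xi$. The modulation space $M^{p,q}_w$ consists of the
$f\in\Sc'(\R)$ for which $\|f\|_{M^{p,q}_w}=\|Vf\|_{L^{p,q}_w}$ is finite. In particular
$M^{2,2}_1=L^2(\R)$ isometrically.

\begin{definition}\label{def:gauge}
A \emph{gauge} is a nondecreasing subadditive function $\omega:[0,\infty)\to[0,\infty)$
with $\omega(r)\ge\log(1+r)$ for large $r$ and
\begin{equation}\label{eq:BD}
 \int_1^\infty\frac{\omega(r)}{r^2}\,dr<\infty .
\end{equation}
A weight $w$ is \emph{non-quasianalytic} if $w(z+y)\lesssim e^{\omega(|y|)}w(z)$ for some
gauge $\omega$. It is \emph{subexponential} if $|\log w(z)|\le C(1+|z|^\beta)$ for some
$C>0$ and $0<\beta<1$.
\end{definition}

Given a gauge, put $E(z)=e^{-\omega(|z|)}$. Then $E(y)E(z)\le E(y+z)$, the function
$E^3$ is integrable on $\R^2$, and every Gaussian is $O(E^N)$ for all $N$. If
$w(z+y)\lesssim e^{\omega(|y|)}w(z)$, then $w\cdot(|F|*E^4)\lesssim(w|F|)*E^3$, so
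Minkowski's inequality gives
\begin{equation}\label{eq:young}
 \big\||F|*E^4\big\|_{L^{p,q}_w}\lesssim\|F\|_{L^{p,q}_w}.
\end{equation}

A \emph{bump} is a real function $\chi\in C_c^\infty(\R^2)$ with $\widehat\chi=O(E^N)$
for all $N$. For polynomially moderate weights, $\omega$ is a multiple of $\log(1+r)$ and
every real test function is a bump. For other gauges we recall the classical construction
\cite{Ing34}.

\begin{lemma}\label{lem:bump}
For every $\epsilon>0$ there is a bump $\theta\ge0$ with $\int\theta=1$ and
$\supp\theta\subseteq[-\epsilon,\epsilon]^2$. For every bounded measurable set $A$, the
function $\mathbf 1_A*\theta$ is a bump.
\end{lemma}

\begin{proof}
For $N,n\ge1$ let $r_{N,n}=\inf\{r\ge1:N\omega(r)\ge n\}$. Then
$\sum_n 1/r_{N,n}\le N\int_1^\infty\omega(r)r^{-2}\,dr<\infty$. For each $N$, discard
finitely many $n$ so that this sum is at most $2^{-N}\epsilon$. Let $\theta_0$ be the
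convolution of the uniform probability measures on $[-1/r_{N,n},1/r_{N,n}]$ over all
remaining pairs. It is supported in $[-\epsilon,\epsilon]$. Each factor of
$\widehat{\theta_0}(\xi)$ has modulus at most $\min\{1,r_{N,n}/(2\pi|\xi|)\}$. For
$|\xi|\ge1$, at least $N\omega(|\xi|)-C_N$ factors have $r_{N,n}\le|\xi|$. Hence
$|\widehat{\theta_0}(\xi)|\lesssim e^{-N\omega(|\xi|)}$ for every $N$, and
$\theta=\theta_0\otimes\theta_0$ is as required. The last claim holds because
$\widehat{\mathbf 1_A}$ is bounded.
\end{proof}

\subsection{Pseudodifferential operators with bandlimited symbols}

Write $e_z(t,\nu)=e^{2\pi i(\nu x-t\xi)}$ for $z=(x,\xi)$. A compactly supported
distribution $\eta_H$ on $\R^2$ is the \emph{spreading function} of the operator $H$
given by
\begin{equation}\label{eq:defH}
 \ip{Hf}{\psi}=\eta_H\big(\lambda\mapsto\ip{\pi(\lambda)f}{\psi}\big),
 \qquad f\in\Sc'(\R),\ \psi\in\Sc(\R).
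\end{equation}
The function in parentheses is smooth, so $Hf$ is defined for all $f\in\Sc'(\R)$. The
\emph{Kohn--Nirenberg symbol} of $H$ is $\sigma_H(z)=\eta_H(e_z)$. For $f\in\Sc(\R)$ one
has
\begin{equation}\label{eq:KN}
 Hf(x)=\int\sigma_H(x,\xi)\,\widehat f(\xi)\,e^{2\pi ix\xi}\,d\xi ,
\end{equation}
and \eqref{eq:defH} is the weak-$*$ continuous extension of this operator. The
\emph{operator Paley--Wiener space} $OPW^{p,q}_w(M)$ consists of the operators with
$\supp\eta_H\subseteq M$ and
\[
 \|H\|_{OPW^{p,q}_w}=\|\sigma_H\|_{L^{p,q}_w}<\infty .
\]
(Only compactly supported $\eta_H$ occur below, even when $M$ is unbounded.) Since
$\|H\|_{HS}=\|\sigma_H\|_{L^2}=\|\eta_H\|_{L^2}$, we have $OPW^{2,2}_1(M)=OPW(M)$.

For $\chi\in C_c^\infty(\R^2)$, let $P^\chi$ be the operator with spreading function
$\chi$, let $\sigma^\chi$ be its symbol, and put
\[
 P^\chi_y=\pi(y)P^\chi\pi(y)^*,\qquad y\in\R^2 .
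\]
Because $\pi(y)\pi(\lambda)\pi(y)^*=\overline{e_y(\lambda)}\,\pi(\lambda)$, the operator
$P^\chi_y$ has spreading function $\chi\,\overline{e_y}$ and symbol
$\sigma^\chi(\cdot-y)$. If $\chi$ is a bump, then $\sigma^\chi=O(E^N)$ for all $N$.

\subsection{Localization and boundedness}

The following estimate is used in both halves of the criterion.

\begin{lemma}\label{lem:local}
Let $\chi$ be a bump, and let $f\in\Sc'(\R)$ satisfy $|Vf(u)|\lesssim(1+|u|)^\tau$ with
$\tau\ge0$. Then for every $N$,
\[
 |V(P^\chi_yf)(z)|\lesssim(1+|y|)^\tau E^N(z-y),\qquad y,z\in\R^2 .
\]
\end{lemma}

\begin{proof}
Let $G(z,u)=\ip{P^\chi\pi(u)\varphi}{\pi(z)\varphi}$. By \eqref{eq:KN} and
\eqref{eq:defH} respectively, for every $N$,
\begin{align*}
 |G(z,u)|&\le\iint|\sigma^\chi(x,\xi)|\,\varphi(x-z_1)\,\varphi(\xi-u_2)\,dx\,d\xi
   \lesssim E^N(z_1,u_2),\\
 |G(z,u)|&\le\int|\chi(\lambda)|\,e^{-\pi|\lambda+u-z|^2/2}\,d\lambda\lesssim E^N(z-u).
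\end{align*}
Both $|z|$ and $|u|$ are at most $|(z_1,u_2)|+|z-u|$. Multiplying the two estimates gives
$|G(z,u)|^2\lesssim(E(z)E(u))^{N/2}$. As $N$ is arbitrary,
$|G(z,u)|\lesssim E^N(z)E^N(u)$ for every $N$. Now apply \eqref{eq:moyal} to $\pi(y)^*f$
and the Schwartz function $(P^\chi)^*\pi(z-y)\varphi$. For large $N$ we obtain
\[
 |V(P^\chi_yf)(z)|=|V(P^\chi\pi(y)^*f)(z-y)|
 \le\int|Vf(u+y)|\,|G(z-y,u)|\,du\lesssim(1+|y|)^\tau E^N(z-y).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:upper}
Let $M$ be bounded and let $Vg$ be bounded. Then $|V(Hg)|\lesssim|\sigma_H|*E^4$,
uniformly over all $H$ with $\supp\eta_H\subseteq M$.
\end{proposition}

\begin{proof}
Take a bump $\chi$ equal to $1$ near $\overline M$. Fix $z$ and let
$F(\lambda)=\ip{\pi(\lambda)g}{\pi(z)\varphi}$. The test function $\chi F$ has the
Fourier coefficients $\int\chi F\,\overline{e_y}=V(P^\chi_yg)(z)$. Applying $\eta_H$ to
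its Fourier inversion formula gives
\[
 V(Hg)(z)=\eta_H(\chi F)=\int\sigma_H(y)\,V(P^\chi_yg)(z)\,dy .
\]
Now use Lemma~\ref{lem:local} with $\tau=0$.
\end{proof}

\section{Sufficient and necessary area conditions}\label{sec:main}

The hypotheses in \cite{Pfa13} are $\vol^+(M)<1$ and $\vol^-(M)>1$, where $\vol^\pm$
denote outer and inner Jordan content. The first implies that $M$ is bounded with
$\mu(\overline M)<1$. The second implies that the interior of $M$ has measure greater
than one. These consequences are all we use.

\begin{theorem}\label{thm:suff}
Let $M\subseteq\R^2$ be bounded with $\mu(\overline M)<1$. For every sufficiently large
$m$, depending only on $M$, the train \eqref{eq:chirp} satisfies
\[
 \|Hg^{(m)}\|_{M^{p,q}_w}\asymp\|H\|_{OPW^{p,q}_w},\qquad H\in OPW^{p,q}_w(M),
\]
for all $1\le p,q\le\infty$ and all non-quasianalytic weights $w$.
\end{theorem}

\begin{theorem}\label{thm:nec}
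Let the interior of $M\subseteq\R^2$ have measure greater than one, let
$1\le p,q\le\infty$, and let $w$ be subexponential. For every $g\in\Sc'(\R)$ and
$\epsilon>0$ there is a nonzero $H\in OPW^{p,q}_w(M)$ with
\[
 \|Hg\|_{M^{p,q}_w}\le\epsilon\,\|H\|_{OPW^{p,q}_w}.
\]
\end{theorem}

Theorem~\ref{thm:simple} is the case $p=q=2$, $w=1$.

\subsection{Proof of Theorem~\ref{thm:suff}}

For $L$-periodic sequences $c$ and $b$, define
\[
 A_{c,b}(k,\ell)=\sum_{j=0}^{L-1}c_{j-k}\,\overline{b_j}\,e^{2\pi i(j-k)\ell/L},
 \qquad(k,\ell)\in\Z^2 .
\]
The first lemma prescribes these numbers on a given set. The second shows how they enter
the problem.

\begin{lemma}\label{lem:lagrange}
Let $c$ be $L$-periodic with $c_n=e^{in^2}$ for $0\le n<L$. Suppose that
$0\in D\subseteq\{-K,\dots,K\}^2$ and $\#D+2K\le L$. Then there is an $L$-periodic $b$
with $A_{c,b}(0)=1$ and $A_{c,b}(\gamma)=0$ for $\gamma\in D\setminus\{0\}$.
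\end{lemma}

\begin{proof}
Put $X_{k,\ell}=e^{-2ik+2\pi i\ell/L}$. If $X_{k,\ell}=1$, then $k=0$ because $\pi$ is
irrational, and $L$ divides $\ell$. Since $K<L$, the only such point of $D$ is $0$. So we
can form the polynomial
\[
 a(X)=X^K\prod_{\gamma\in D\setminus\{0\}}\frac{X-X_\gamma}{1-X_\gamma}=\sum_j a_jX^j .
\]
Define $\overline{b_j}=a_je^{-ij^2}$ for $0\le j<L$. If $a_j\ne0$, then $K\le j<L-K$. For
such $j$ and $|k|\le K$ we have $0\le j-k<L$, and so $c_{j-k}=e^{ij^2}e^{-2ijk}e^{ik^2}$.
Therefore
\[
 A_{c,b}(k,\ell)=e^{ik^2-2\pi ik\ell/L}\,a(X_{k,\ell}),\qquad(k,\ell)\in D.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:poisson}
Let $c,b$ be $L$-periodic, $T>0$ and $\Omega=1/(LT)$. Put $g=\sum_nc_n\delta_{nT}$ and
$h=\sum_jb_j\delta_{jT}$. For $\rho\in C_c^\infty(\R^2)$ we have $P^\rho h\in\Sc(\R)$ and
\[
 \ip{\pi(t,\nu)g}{P^\rho h}
 =\Omega\sum_{k,\ell\in\Z}A_{c,b}(k,\ell)\,e^{2\pi i\ell\Omega t}\;
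 \overline{\rho(t-kT,\nu-\ell\Omega)} .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:defH}, $P^\rho h(x)=\sum_jb_j\int\rho(x-jT,\nu')e^{2\pi i\nu'x}\,d\nu'$. The
number of nonzero terms at each $x$ is bounded, and integration by parts shows that the
sum is a Schwartz function. Pair it with
$\pi(t,\nu)g=\sum_nc_ne^{2\pi i\nu(t+nT)}\delta_{t+nT}$, and substitute $j=n+k$ and
$\nu'=\nu-v$. This gives
\[
 \ip{\pi(t,\nu)g}{P^\rho h}=\sum_k\sum_nc_n\overline{b_{n+k}}
 \int\overline{\rho(t-kT,\nu-v)}\,e^{2\pi iv(t+nT)}\,dv ,
\]
with finitely many $k$ contributing. Poisson summation on each residue class modulo $L$
gives
\[
 \sum_nc_n\overline{b_{n+k}}\,e^{2\pi ivnT}
 =\Omega\sum_\ell A_{c,b}(k,\ell)\,\delta_{\ell\Omega}(v)
\]
as distributions in $v$. Inserting this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:suff}]
We may assume that $M$ is compact and nonempty. For $s\in\Z^2$ consider the cell $C_s$
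and the larger square $B_s$,
\[
 C_s=\tfrac sm+\big[-\tfrac1{2m},\tfrac1{2m}\big)^2,\qquad
 B_s=\tfrac sm+\big[-\tfrac1m,\tfrac1m\big]^2 .
\]
Let $S=\{s:B_s\cap M\ne\emptyset\}$ and $K=\max_{s,s'\in S}\|s-s'\|_\infty$. Then
$K=O(m)$, and
\[
 \frac{\#S}{m^2}=\mu\Big(\bigcup_{s\in S}C_s\Big)
 \le\mu\Big(M+\big[-\tfrac2m,\tfrac2m\big]^2\Big)\longrightarrow\mu(M)<1 .
\]
Hence $\#S+2K\le m^2$ for all large $m$. Fix such an $m$, and put $L=m^2$,
$T=\Omega=1/m$ and $g=g^{(m)}$. For each $s\in S$, Lemma~\ref{lem:lagrange} with $D=S-s$
provides a sequence $b^s$. Let $h_s=\sum_jb^s_j\delta_{j/m}$.

Choose a gauge for $w$, take $\theta$ from Lemma~\ref{lem:bump} with $\epsilon=1/(2m)$,
and put $\chi_s=\mathbf 1_{C_s}*\theta$. The bump $\chi_s$ is supported in $B_s$, and
$\sum_{s\in S}\chi_s=1$ on the open neighborhood
$U=\R^2\setminus\bigcup_{s\notin S}B_s$ of $M$.

Fix $s\in S$, $z\in\R^2$ and $\lambda\in U$. Apply Lemma~\ref{lem:poisson} with $h=h_s$
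and $\rho=\chi_s\overline{e_z}$. The term with index $\gamma=(k,\ell)$ vanishes unless
$\lambda\in B_{s+\gamma}$, which forces $\gamma\in S-s$. By the choice of $b^s$, only
$\gamma=0$ remains. Thus
\[
 m\,\ip{\pi(\lambda)g}{P^{\chi_s}_zh_s}=\chi_s(\lambda)\,e_z(\lambda),\qquad\lambda\in U .
\]
Sum over $s\in S$ and apply $\eta_H$, which is supported in $M\subseteq U$. The result is
the reconstruction formula
\begin{equation}\label{eq:recon}
 \sigma_H(z)=m\sum_{s\in S}\ip{Hg}{P^{\chi_s}_zh_s},\qquad z\in\R^2 .
\end{equation}

Each $Vh_s$ is bounded, so Lemma~\ref{lem:local} gives
$|V(P^{\chi_s}_zh_s)(y)|\lesssim E^4(y-z)$. Now \eqref{eq:recon} and \eqref{eq:moyal}
yield the first of the two pointwise inequalities
\[
 |\sigma_H|\lesssim|V(Hg)|*E^4,\qquad|V(Hg)|\lesssim|\sigma_H|*E^4 .
\]
The second is Proposition~\ref{prop:upper}. Take $L^{p,q}_w$ norms and use
\eqref{eq:young}.
\end{proof}

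\begin{remark}
Suppose that $M$ is a compact subset of an open rectangle
$(t_0,t_0+T)\times(\nu_0,\nu_0+1/T)$. Let $\chi$ be a bump supported in the rectangle and
equal to $1$ near $M$. Lemma~\ref{lem:poisson} with $L=1$ and $g=h=\sum_n\delta_{nT}$
gives $\sigma_H(z)=T\ip{Hg}{P^\chi_zg}$. The norm equivalence for the unweighted train
follows in the same way.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:nec}}

The Bargmann transform of $f\in\Sc'(\R)$ is the entire function
\[
 \mathcal Bf(\zeta)=2^{1/4}f\big(v\mapsto e^{-\pi v^2+2\pi\zeta v-\pi\zeta^2/2}\big).
\]
It depends linearly on $f$. Expanding the exponent in the definition of $Vf$ shows that
$|Vf(x,\xi)|=e^{-\pi|\zeta|^2/2}|\mathcal Bf(\zeta)|$ for $\zeta=x-i\xi$.

\begin{lemma}\label{lem:schwarz}
If $\mathcal Bf$ vanishes at $0$ to order at least $n$, and $n\ge\pi r^2$, then
\[
 \max_{|z|\le r}|Vf(z)|=\max_{|z|=r}|Vf(z)| .
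\]
\end{lemma}

\begin{proof}
Write $|Vf|=\big(|\zeta|^ne^{-\pi|\zeta|^2/2}\big)\cdot|\zeta^{-n}\mathcal Bf(\zeta)|$.
The first factor is an increasing function of $|\zeta|$ on $[0,r]$. The second is the
modulus of an entire function, so its maximum over the disc is attained on the boundary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nec}]
Let $|\log w(z)|\le C(1+|z|^\beta)$ and $|Vg(z)|\lesssim(1+|z|)^\tau$ with $\tau\ge0$.
Fix $\alpha\in(\beta,1)$ and use the gauge $\omega(r)=r^\alpha$.

The interior of $M$ contains finitely many squares of a fine grid whose total area
exceeds one. Shrinking them slightly, we obtain disjoint closed axis-parallel squares
$Q_1,\dots,Q_J$ of a common side $\delta$, with $J\delta^2>1$. By Lemma~\ref{lem:bump}
there are bumps $\chi_1,\dots,\chi_J$ with disjoint supports in $M$ such that $\chi_j=1$
on $Q_j$. Fix $\kappa>1$ with $\kappa^2<J\delta^2$. In what follows $R$ is large, and the
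implied constants do not depend on $R$.

Let $Y=\{y\in\delta^{-1}\Z^2:|y|\le R\}$, and consider the operators
\[
 H=\sum_{j=1}^J\sum_{y\in Y}a_{j,y}\,P^{\chi_j}_y .
\]
There are $J\,\#Y=(1+o(1))J\delta^2\pi R^2$ coefficients, which for large $R$ is more
than $n=\lceil\pi\kappa^2R^2\rceil$. We can therefore choose them, with
$\max|a_{j,y}|=1$, so that the first $n$ Taylor coefficients of $\mathcal B(Hg)$ at $0$
vanish. We bound $H$ from below and $Hg$ from above.

On $Q_j$ we have $\eta_H=\sum_ya_{j,y}\overline{e_y}$, and these exponentials are
orthogonal in $L^2(Q_j)$, each of norm $\delta$. Hence
$\|\sigma_H\|_{L^2}=\|\eta_H\|_{L^2}\ge\delta$. Moreover,
\[
 |\sigma_H(z)|\lesssim\sum_{y\in Y}e^{-|z-y|^\alpha},\qquad
 w(z)^{\pm1}\lesssim e^{CR^\beta}e^{C|z-y|^\beta}\quad(y\in Y).
\]
So $H\in OPW^{p,q}_w(M)$, and
$\|\sigma_H\|_{L^{p',q'}_{1/w}}\lesssim R^2e^{CR^\beta}$ for the conjugate exponents
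$p',q'$. H\"older's inequality gives
\begin{equation}\label{eq:Hlarge}
 \delta^2\le\|\sigma_H\|_{L^{p,q}_w}\,\|\sigma_H\|_{L^{p',q'}_{1/w}}
 \lesssim R^2e^{CR^\beta}\,\|H\|_{OPW^{p,q}_w}.
\end{equation}

If $|z|\ge\kappa R$ and $y\in Y$, then $|z-y|\ge(1-1/\kappa)|z|$. With
$2d=(1-1/\kappa)^\alpha$, Lemma~\ref{lem:local} gives
\[
 |V(Hg)(z)|\lesssim R^{\tau+2}e^{-2d|z|^\alpha},\qquad|z|\ge\kappa R .
\]
By Lemma~\ref{lem:schwarz}, the bound on the circle $|z|=\kappa R$ also holds inside it.
Thus $|V(Hg)(z)|\lesssim R^{\tau+2}e^{-dR^\alpha}e^{-d|z|^\alpha}$ for all $z$. Since
$e^{-d|z|^\alpha}\in L^{p,q}_w$, this and \eqref{eq:Hlarge} give
\[
 \frac{\|Hg\|_{M^{p,q}_w}}{\|H\|_{OPW^{p,q}_w}}
 \lesssim R^{\tau+4}e^{CR^\beta-dR^\alpha}\longrightarrow0\qquad(R\to\infty).\qedhere
\]
\end{proof}

\subsection{The condition on the weight}

This subsection is not needed for the proofs above. It shows that ``non-quasianalytic''
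cannot be replaced by ``moderate'' in Theorem~\ref{thm:suff}, whichever delta train is
used. The weight below is a tensor product, and it is moderate because
$w(z+y)\le e^{|y|}w(z)$.

\begin{proposition}\label{prop:exp}
Let $w(x,\xi)=e^{-|x|}$ and $M=[-\frac14,\frac14]^2$. No nonzero $g\in\Sc'(\R)$ with
discrete support satisfies $\|Hg\|_{M^{1,\infty}_w}\lesssim\|H\|_{OPW^{1,\infty}_w}$ on
$OPW^{1,\infty}_w(M)$.
\end{proposition}

\begin{proof}
Suppose that $g$ satisfies the bound. Let $u\in\Sc(\R)$ with
$\supp\widehat u\subseteq[-\frac14,\frac14]$. Multiplication by $u$ has spreading
function $\delta_0\otimes\widehat u$ and symbol $u(x)$, so it lies in
$OPW^{1,\infty}_w(M)$. By \eqref{eq:moyal} and H\"older's inequality,
\[
 |(\varphi g)(u)|=|\ip{ug}{\varphi}|\lesssim\|ug\|_{M^{1,\infty}_w}
 \lesssim\int|u(x)|\,e^{-|x|}\,dx .
\]
The Hahn--Banach theorem provides a function $F$ with $|F(x)|\lesssim e^{-|x|}$ and
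$(\varphi g)(u)=\int uF$ for all such $u$. So the Fourier transform of $\varphi g-F$
vanishes on $(-\frac14,\frac14)$. It is analytic in a strip around $\R$, hence it
vanishes identically. Thus $g=F/\varphi$ is a locally integrable function with discrete
support, and $g=0$.
\end{proof}

\begin{remark}\label{rem:sharp}
Condition \eqref{eq:BD} marks the exact boundary. Let $\omega$ have all the properties of
a gauge, except that the integral in \eqref{eq:BD} diverges. Levinson's theorem
\cite[Chapter VII]{Koo88} states that a complex measure on $\R$ is zero if its total
variation integrates $e^{\omega(|x|)}$ and its Fourier transform vanishes on an interval.
Use this in place of analyticity in the proof above. It shows that for
$w(x,\xi)=e^{-3\omega(|x|)}$ the upper bound fails for every nonzero periodically
weighted delta train.
\end{remark}

\section{Outlook}\label{sec:outlook}

Lemma~\ref{lem:lagrange} is weaker than the theorems of \cite{LPW05,Mal15}, since it
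leaves $2K$ of the $L$ dimensions unused. This costs nothing when $\mu(M)<1$, but it
gives no information on general sets of area exactly one, for which see \cite{PW16}. The
nodes $X_\gamma$ may lie close to $1$, and we have not estimated the constants in
Theorem~\ref{thm:suff}. Like Theorems~4.6 and~4.7 of \cite{Pfa13}, our results concern
operators on the line. Higher dimensions are treated in \cite{WPK15} by means of
\cite{Mal15}.

\end{document}
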